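\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\punkt}{\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.\ }}
\newenvironment{stm}[1]{\trivlist\item[\hskip\labelsep{\bfseries #1.}]\itshape}{\endtrivlist}
\newcommand{\pf}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Symplectic forms on simple Kummer manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
A Kummer manifold is a compact complex manifold bimeromorphic to a quotient $T/G$ of a complex torus by a finite group. Suppose that such a manifold $X$ carries a generically non-degenerate holomorphic $2$-form. We show that $T$ is isogenous to a product of powers of tori whose dimensions add up to at most $4h^{2,0}(X)$. If $X$ is simple of dimension $n>2$, then $h^{2,0}(X)\geq\max(2,n/4)$, and equality occurs for every $n$ which is a power of $2$. In particular, a simple irreducible bimeromorphically symplectic manifold of dimension greater than $2$ is never Kummer. This answers a question of Campana.
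\end{quote}

\tableofcontents

\section{Introduction}

In \cite{F} Fujiki studied the bimeromorphic structure of compact K\"ahler manifolds by means of canonical fibrations. The basic non-algebraic pieces in this theory are the {\bf simple} manifolds, those which are not covered by proper subvarieties of positive dimension. Two sources of them are known. One is the {\bf Kummer} manifolds, that is, smooth models of finite quotients of tori. The other is holomorphic symplectic geometry. Campana, Oguiso and Peternell proved that an irreducible hyperk\"ahler manifold without divisors is simple (\cite{COP}, Corollary 2.6).

A manifold is {\bf irreducible bimeromorphically symplectic} if its holomorphic $2$-forms are spanned by one generically non-degenerate form. The classification of compact K\"ahler manifolds proposed by Campana in \cite{C} involves the conjecture that every simple K\"ahler manifold is either Kummer or irreducible bimeromorphically symplectic. In Section 2 of \cite{C} he asks whether a manifold of the second kind can be Kummer. Kummer surfaces and Beauville's generalized Kummer varieties are of both kinds, so we understand the question as referring to simple manifolds of dimension $n>2$.

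We show that the answer is negative. Thus the two cases of the conjecture are disjoint for $n>2$; we do not prove the conjecture itself. More precisely, we obtain the bound $h^{2,0}\geq\max(2,n/4)$ for simple Kummer manifolds with a generically non-degenerate $2$-form, and show that it is attained in infinitely many dimensions. We also treat the non-simple case. An irreducible bimeromorphically symplectic Kummer manifold is always covered by images of tori of dimension $2$ or $4$. From dimension $8$ on, tori of dimension $2$ may not suffice.

The closest earlier works are the remarks on simple Kummer manifolds in \cite{C} and Fujiki's study \cite{F4} of four-dimensional symplectic orbifolds. The algebra we use is classical. In particular, Proposition~\ref{quat} concerns a special case of Amitsur's classification \cite{A} of finite subgroups of division rings; we give a direct proof of it.

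\subsection{Idea of the proof}

Let $X$ be a smooth model of $T/G$, and assume that $X$ is simple. Then $T$ has no proper non-zero subtori, so every non-zero endomorphism of $T$ is an isogeny. Hence the linear parts of the elements of $G$ span a division algebra $A$ over $\Q$.

Let $d$ be the degree of $A$ over its centre. Each irreducible constituent of $H_1(T,\C)$ has dimension $d$ and occurs at least $d$ times. A symplectic form forces exactly half of these copies to lie in the holomorphic tangent space. Repeated constituents produce invariant $2$-forms, and counting them gives $h^{2,0}(X)\geq n/4$.

For $h^{2,0}(X)=1$ and $n>2$, the count leaves one serious possibility. Here $n=4$, and $A$ is a quaternion division algebra over an imaginary quadratic field. We complete $A$ at a ramified prime and find that no finite group can span it.

\section{Definitions and the statement of the theorem}

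\punkt All manifolds are compact, connected and K\"ahler. Subvarieties are closed and irreducible. We follow the terminology of \cite{C}.

\medskip\noindent{\bf Definition.} Let $X$ be a manifold of dimension $n\geq2$.
\begin{enumerate}
\item $X$ is {\em simple} if it is not covered by subvarieties $Z$ with $0<\dim Z<n$.
\item $X$ is {\em Kummer} if it is bimeromorphic to $T/G$, where $T$ is a complex torus and $G$ is a finite group of biholomorphisms of $T$.
\item $X$ is {\em bimeromorphically symplectic} if $n$ is even and $\sigma^{n/2}\neq0$ for some holomorphic $2$-form $\sigma$. It is {\em irreducible bimeromorphically symplectic} if in addition $h^{2,0}(X)=1$.
\end{enumerate}
The cycle space of $X$ has countably many components, all compact. Hence $X$ is simple if and only if a very general point lies on no such $Z$. This property is invariant under generically finite dominant meromorphic maps, and we use it for singular spaces as well.

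\punkt\label{main} Our main result is the following.

\begin{stm}{Theorem}
Let $X$ be a bimeromorphically symplectic Kummer manifold of dimension $n$, bimeromorphic to $T/G$.
\begin{enumerate}
\item[(a)] The torus $T$ is isogenous to a product $T_1^{k_1}\times\dots\times T_s^{k_s}$ with
$$\dim T_1+\dots+\dim T_s\leq 4h^{2,0}(X).$$
\item[(b)] If $h^{2,0}(X)=1$, then $T$ is isogenous to $T_1^k$, where either $\dim T_1=2$, or $\dim T_1=4$ and $k\geq2$.
\item[(c)] If $X$ is simple and $n>2$, then $h^{2,0}(X)\geq\max(2,n/4)$.
\end{enumerate}
\end{stm}

\begin{stm}{Corollary}
A simple irreducible bimeromorphically symplectic manifold of dimension $n>2$ is not Kummer.
\end{stm}

\punkt\label{sharp} The constant $4$ cannot be lowered in any part of the theorem.

\begin{stm}{Proposition}
{\rm(i)} For each $n=2^m$, $m\geq2$, there is a simple bimeromorphically symplectic Kummer manifold of dimension $n$ with $h^{2,0}=\max(2,n/4)$.

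{\rm(ii)} There is an irreducible bimeromorphically symplectic Kummer manifold of dimension $8$ whose general point lies on no subvariety of dimension $1$, $2$ or $3$.
\end{stm}

Proposition~\ref{sharp} is proved in Section~\ref{examples}, and Theorem~\ref{main} in Section~\ref{final}.

\punkt When $X$ has a minimal model with numerically trivial canonical class, the theorem lets one recognize Kummer manifolds from their $2$-forms. We use the decomposition theorem of \cite{BGL}. It says that a compact K\"ahler space with log terminal singularities and numerically trivial canonical class has a finite cover, \'etale in codimension one, which is a product of a torus, irreducible Calabi--Yau varieties and irreducible symplectic varieties. On the last two kinds of factors, the algebra of reflexive forms is generated by a volume form and by a symplectic form respectively.

\begin{stm}{Corollary}
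Let $X$ be a simple manifold of dimension $n>2$, bimeromorphic to a compact K\"ahler space $X'$ with log terminal singularities and numerically trivial canonical class. The following are equivalent:
\begin{enumerate}
\item $X$ is irreducible bimeromorphically symplectic;
\item $X$ is not Kummer;
\item $X'$ has a finite cover, \'etale in codimension one, by an irreducible symplectic variety.
\end{enumerate}
\end{stm}

\pf Theorem~\ref{main} gives $1\Rightarrow2$. Let $Y\to X'$ be the cover provided by \cite{BGL}. As $Y$ is simple, it has only one factor. As $X$ is not projective, it has a non-zero holomorphic $2$-form by Kodaira's criterion. Forms on $X$ pull back injectively to reflexive forms on $Y$, so $Y$ is not Calabi--Yau.

If $Y$ is a torus, the Galois closure of $Y\to X'$ is \'etale over $Y$ by purity of the branch locus. It is then a torus, and $X$ is Kummer. This proves $2\Rightarrow3$. Under assumption 3, every $2$-form on $X$ pulls back to a multiple of the symplectic form of the cover. Since a non-zero one exists, $3\Rightarrow1$. \qed

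\section{Reduction to representations of a finite group}

\punkt\label{setup} Let $X$ be bimeromorphic to $T/G$. Dividing $T$ by the translations contained in $G$ changes it only by an isogeny. We may therefore assume that $G$ acts faithfully, through linear parts, on the Lie algebra $V$ of $T$. Put $\Gamma=H_1(T,\Q)$, so that $\Gamma\otimes\C=V\oplus\overline V$.

Holomorphic forms on the smooth locus of a space with quotient singularities extend to any resolution. Therefore
\begin{equation}\label{forms}
H^0(X,\Omega^2_X)=(\Lambda^2V^*)^G.
\end{equation}
In particular, $X$ is bimeromorphically symplectic exactly when $V$ has a $G$-invariant symplectic form.

\punkt\label{factors} Let $A\subset\End_\Q(\Gamma)$ be the $\Q$-span of $G$. It is a semisimple algebra commuting with the complex structure. Write
$$A=\prod_{i=1}^s M_{k_i}(D_i),\qquad \Gamma=\bigoplus_{i=1}^s (D_i^{k_i})^{\oplus r_i},\quad r_i\geq1,$$
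where $D_i$ is a division algebra with centre $F_i$. Set $f_i=[F_i:\Q]$ and $e_i^2=\dim_{F_i}D_i$.

The $i$-th factor of $A$ corresponds to $f_i$ Galois conjugate irreducible complex representations of $G$. Each of them has dimension $k_ie_i$, has character field isomorphic to $F_i$, and occurs $r_ie_i$ times in $\Gamma\otimes\C$. They share the same Frobenius--Schur indicator. We call the factor {\em orthogonal}, {\em symplectic} or {\em complex} according as this indicator is $1$, $-1$ or $0$. In the complex case $F_i$ is totally imaginary, and the representations form $f_i/2$ dual pairs. In the other two cases the characters are real, and
\begin{equation}\label{BS}
e_i\leq2
\end{equation}
by the Brauer--Speiser theorem (see \cite{Y}).

The matrix units of $A$ act on $T$ as endomorphisms up to isogeny. Hence $T$ is isogenous to $\prod T_i^{k_i}$, where $H_1(T_i,\Q)\cong D_i^{r_i}$.

\punkt\label{count} The symplectic form determines the multiplicities in $V$.

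\begin{stm}{Lemma}
Assume that $X$ is bimeromorphically symplectic. Then $a_i=r_ie_i/2$ is a positive integer, which is even if the $i$-th factor is orthogonal. We have
$$\dim T_i=a_ie_if_i,\qquad h^{2,0}(X)=\sum_i h_i,$$
where $h_i$ equals
$$\frac{f_ia_i(a_i-1)}2,\qquad \frac{f_ia_i(a_i+1)}2,\qquad \frac{f_ia_i^2}2$$
in the orthogonal, symplectic and complex case respectively. In particular, $h_i\geq1$ for all $i$.
\end{stm}

\pf Since $G$ is finite, $\overline V\cong V^*$. The symplectic form gives $V^*\cong V$. Thus $\Gamma\otimes\C\cong V\oplus V$, and every irreducible representation $U$ belonging to the $i$-th factor occurs $a_i$ times in $V$. Also $2\dim T_i=r_ie_i^2f_i$, which is the first formula.

By Schur's lemma, an invariant $2$-form pairs the isotypic component $U\otimes\C^{a_i}$ only with that of $U^*$. If $U$ is orthogonal, its restriction to this component is the product of the symmetric form of $U$ and an alternating form on $\C^{a_i}$. For a symplectic form on $V$ the latter must be non-degenerate, so $a_i$ is even. If $U$ is symplectic, we get a symmetric form on $\C^{a_i}$ instead. A pair $\{U,U^*\}$ with $U\not\cong U^*$ contributes an arbitrary pairing of two copies of $\C^{a_i}$. Adding up and using \eqref{forms} gives the second formula. \qed

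\section{Quaternion algebras spanned by finite groups}

\punkt\label{orth} We need two facts about the case where $A$ is a quaternion division algebra over its centre. Note that in a division algebra the only solutions of $g^2=1$ are $\pm1$.

\begin{stm}{Lemma}
If a finite group $G$ spans a quaternion division algebra $A$, then $A$ is not of orthogonal type.
\end{stm}

\pf Otherwise $A$ has a real $2$-dimensional representation, in which $G$ becomes a non-abelian subgroup of $O(2)$. Such a subgroup contains a reflection. This is an element $g\neq\pm1$ with $g^2=1$. \qed

\punkt\label{local} We recall some standard arithmetic of division algebras (\cite{R}, Sections 13, 14, 31 and 32). A central simple algebra over a number field $F$ has local invariants in $\Q/\mathbb Z$ whose sum is zero. Its index is their least common denominator. Thus a quaternion division algebra over a totally imaginary field ramifies at no fewer than two finite primes.

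At a ramified prime $\mathfrak p$ over $p$, the completion is a division algebra with a unique maximal order. This order contains every element of finite order, and its residue ring is a finite field. The kernel of reduction on its unit group is a pro-$p$ group. Hence every finite multiplicative subgroup has a normal Sylow $p$-subgroup with cyclic quotient.

\punkt\label{quat} The second fact is the following.

\begin{stm}{Proposition}
Let $A$ be a quaternion division algebra with centre an imaginary quadratic field $F$. Then no finite subgroup of $A^\times$ spans $A$ over $\Q$.
\end{stm}

\pf Suppose that $G$ spans $A$. Then $G$ is not abelian. Embed $A$ in $A\otimes_F\C=M_2(\C)$, so that $\tr$ and $\det$ take values in $F$. The traces of the elements of $G$ span $F$ over $\Q$. An element of finite order and determinant $1$ has real trace. Therefore
\begin{equation}\label{notSL}
G\not\subset SL_2(\C).
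\end{equation}

Let $\mathfrak p$ be a ramified prime, lying over $p$, and let $P$ be the normal Sylow $p$-subgroup given by \ref{local}. The commutator subgroup of $G$ is non-trivial and lies in $P$. It follows that all ramified primes lie over the same $p$. There are at least two of them, so $p$ splits in $F$ and $F_{\mathfrak p}=\Q_p$.

An element of order $p$ in $P$ generates a field of degree $p-1$ over $\Q_p$ inside the quaternion algebra $A\otimes_FF_{\mathfrak p}$. Hence $p$ is $2$ or $3$. The only roots of unity in $\Q_2$ and $\Q_3$ are $\pm1$, so $\det g=\pm1$ for all $g\in G$. Moreover,
\begin{equation}\label{tracezero}
\tr g=0\quad\Longrightarrow\quad\det g=1.
\end{equation}
Indeed, otherwise $g^2=1$ and $g\neq\pm1$.

Assume that $p=2$. By \eqref{notSL}, some $g\in G$ has determinant $-1$. Its eigenvalues are $\zeta$ and $-\overline\zeta$ for a root of unity $\zeta$. Thus $t=\tr g$ is a purely imaginary integer of $F$ with $|t|\leq2$, and $t\neq0$ by \eqref{tracezero}. We get $t^2\in\{-1,-2,-3,-4\}$. None of these numbers is a square in $\Q_2$, although $F\subset\Q_2$. This is a contradiction.

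Assume that $p=3$. A group of odd order has no irreducible representation of dimension $2$, so $P$ is abelian. It then lies in a subfield of $A$ and is cyclic. Since $[\Q_3(\zeta_9):\Q_3]=6$, it is generated by an element $x$ of order $3$. We have $\det x=1$, so $x$ has two distinct eigenvalues. Let $y\in G$ map to a generator of $G/P$. As $G=\langle x,y\rangle$ is not abelian, $yxy^{-1}=x^{-1}$. Thus $y$ exchanges the eigenlines of $x$ and has trace zero. By \eqref{tracezero}, $\det y=1$, which contradicts \eqref{notSL}. \qed

\section{Tori without subvarieties}\label{examples}

\punkt\label{generic} In this section we construct the examples. We use the following consequence of Ueno's structure theorem (\cite{U}, Section 10): a non-projective torus without proper non-zero subtori has no proper subvarieties of positive dimension.

Let $D$ be a division algebra of degree $e$ over a totally imaginary number field of degree $f$. Let $\Gamma_0=D^r$, where $re=2a$ is even. Put $B=\End_D(\Gamma_0)$, so that
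$$B_\R=B\otimes\R\cong M_{2a}(\C)^{f/2}.$$
Let $\mathcal J$ be the set of $J\in B_\R$ such that $J^2=-1$ and each component of $J$ has the eigenvalues $\pm i$ with multiplicity $a$. It is one conjugacy class of the connected group $B_\R^\times$, hence a connected real analytic manifold. It is stable under $J\mapsto-J$. Fix a lattice in $\Gamma_0$. Each $J\in\mathcal J$ then defines a complex torus $T_J$ of dimension $aef$.

\begin{stm}{Lemma}
For $J$ outside a meagre subset of $\mathcal J$, the torus $T_J$ has no proper subvarieties of positive dimension.
\end{stm}

\pf For a fixed subspace of $\Gamma_0$, or a fixed rational alternating form on $\Gamma_0$, being preserved by $J$ is a closed real analytic condition on $J$. There are countably many such conditions. Choose $J$ satisfying only those which hold on all of $\mathcal J$.

The real span of $\mathcal J$ is a conjugation-invariant subspace of $\mathfrak{sl}_{2a}(\C)^{f/2}$, hence an ideal of this real Lie algebra. It has non-zero projection to each simple factor, so it is the whole Lie algebra. Therefore $\mathcal J$ generates $B_\R$ as an $\R$-algebra. A subspace of $\Gamma_0$ defining a subtorus of $T_J$ is thus $B$-stable. Since $\Gamma_0$ is a simple $B$-module, $T_J$ has no proper non-zero subtori.

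Suppose that $E$ is a polarization of $T_J$. Then $E$ is preserved by every $J'\in\mathcal J$, and the forms $E(\cdot,J'\cdot)$ are symmetric and non-degenerate. Their signature is constant, because $\mathcal J$ is connected. But the forms for $J$ and $-J$ are definite of opposite signs. Hence $T_J$ is not projective. \qed

\punkt\label{recipe} Suppose that a finite group $G$ spans $M_k(D)$ over $\Q$. Take $J$ as in Lemma~\ref{generic}, and choose a $G$-stable lattice in $\Gamma_0^k$. We obtain a torus $T$, isogenous to $T_J^k$, with an action of $G$. Let $X$ be a K\"ahler resolution of $T/G$.

By the definition of $\mathcal J$, each of the $f$ irreducible complex representations of $M_k(D)$ occurs $a$ times in the Lie algebra $V$ of $T$. These representations form $f/2$ dual pairs. So $V\cong W\oplus W^*$ for some representation $W$, and $V$ has an invariant symplectic form. By \ref{setup} and Lemma~\ref{count}, $X$ is bimeromorphically symplectic, with
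$$\dim X=kaef,\qquad h^{2,0}(X)=fa^2/2.$$
A subvariety of $T_J^k$ of positive dimension maps onto one of the factors. Hence a general point of $X$ lies on no subvariety $Z$ with $0<\dim Z<aef$. In particular, $X$ is simple if $k=1$.

\punkt {\it Proof of Proposition~\ref{sharp}.} (i) For $n=4$, take $D=\Q(\zeta_5)$, $G=\langle\zeta_5\rangle$, $k=1$ and $r=2$. Then $a=e=1$ and $f=4$, so $h^{2,0}=2$.

For $n=2^m$ with $m\geq3$, let $\zeta$ be a primitive $2^m$-th root of unity and $F=\Q(\zeta)$. Let $D$ be the quaternion algebra over $F$ with generators $x,y$ and relations
$$x^2+x+1=0,\qquad y^2=\zeta,\qquad yxy^{-1}=x^{-1}.$$
It is spanned over $\Q$ by the finite group $G=\langle x,y\rangle$.

A prime of $F$ over $3$ has residue field of order $q=3^{2^{m-2}}$, and $2^m$ is the exact power of $2$ dividing $q-1$. Hence $\zeta$ is not a square in the residue field. The extension $F(x)/F$ is ramified at this prime, so $\zeta$ is not a local norm. Thus $D$ is a division algebra. Apply \ref{recipe} with $k=r=1$. Then $a=1$, $e=2$ and $f=2^{m-1}$, which gives $\dim X=2^m$ and $h^{2,0}=2^{m-2}$.

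(ii) Let $F=\Q(i)$, and let $A$ be the cyclic algebra of degree $4$ over $F$ generated by a primitive fifth root of unity $x$ and an element $y$ with
$$y^4=-1,\qquad yxy^{-1}=x^2.$$
It is spanned over $\Q$ by the finite group $G=\langle i,x,y\rangle$.

Away from $5$ the extension $F(x)/F$ is unramified and $-1$ is a unit, so the local invariants of $A$ vanish. At each of the two primes over $5$ the extension is $\Q_5(\zeta_5)/\Q_5$. Its unit norms are the units congruent to $1$ modulo $5$. So $-1$ has order $2$ modulo norms, and the invariant is $1/2$. Hence $A=M_2(D)$ for a quaternion division algebra $D$ over $F$. Apply \ref{recipe} with $k=2$ and $r=1$. Then $a=1$ and $e=f=2$, so $\dim X=8$, $h^{2,0}=1$ and $aef=4$. \qed

\section{Proof of the main theorem}\label{final}

\punkt We keep the notation of \ref{factors} and Lemma~\ref{count}. For part (a) it suffices to show that $a_ie_if_i\leq4h_i$ for each $i$.

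In the complex case $e_i$ divides $2a_i=r_ie_i$, so $a_ie_if_i\leq2f_ia_i^2=4h_i$. In the other two cases $a_ie_if_i\leq2f_ia_i$ by \eqref{BS}. This is at most $2f_ia_i(a_i+1)$, which is $4h_i$ in the symplectic case. In the orthogonal case $a_i\geq2$, so it is at most $2f_ia_i(a_i-1)=4h_i$. This proves (a).

\punkt Assume now that $h^{2,0}(X)=1$. As every $h_i$ is at least $1$, the algebra $A=M_k(D)$ has a single factor, and we drop the index $i$. Lemma~\ref{count} leaves three possibilities.
\begin{enumerate}
\item The factor is orthogonal, $f=1$ and $a=2$. Then $\dim T_1=2e$, and $e\leq2$ by \eqref{BS}.
\item The factor is symplectic, $f=1$ and $a=1$. Here $e$ divides $2a=2$. Also $e\neq1$, since an irreducible symplectic representation is not defined over $\R$. So $\dim T_1=2$.
\item The factor is complex, $f=2$ and $a=1$. Then $\dim T_1=2e$, and $e$ divides $2$.\end{enumerate}
Thus $\dim T_1$ is $2$ or $4$. Suppose that $\dim T_1=4$ and $k=1$. Then $A$ is a quaternion division algebra, which is either of orthogonal type or has imaginary quadratic centre. The first case is excluded by Lemma~\ref{orth}, and the second by Proposition~\ref{quat}. This proves (b).

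\punkt Finally, let $X$ be simple. The translates of a proper non-zero subtorus of $T$ would give a covering family of subvarieties of $X$. Hence in (a) there is a single factor, with $k_1=1$, and $n\leq4h^{2,0}(X)$. If $h^{2,0}(X)=1$, then (b) with $k=1$ gives $n=2$. This proves (c) and completes the proof of Theorem~\ref{main}. \qed

\end{document}
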